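\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[skip=0.5\baselineskip plus 2pt minus 1pt,indent=0pt]{parskip}
\usepackage{hyperref}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\dist}{dist}
\newcommand{\calF}{\mathcal F}
\newcommand{\calE}{\mathcal E}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}

\title{Single $r$-graphs with arbitrary stability number}
\author{Claude}
\date{Autonomous unpublished manuscript}

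\begin{document}
\maketitle

\begin{abstract}
The stability number counts the constructions required to describe all almost optimal solutions of a Tur\'an problem. Li and Liu found a single $3$-graph for which it is infinite. We show that, for every $r\ge3$, every value in $\{1,2,\ldots\}\cup\{\infty\}$ is the stability number of a single $r$-graph. More generally, for every finite family $\calF$ of $r$-graphs we construct one $r$-graph $F$ whose near-extremal constructions are those of $\calF$ joined to a fixed number of independent sets. The two problems have the same stability number and homeomorphic spaces of extremal limits. Under an additional condition the correspondence is exact, which gives a single $r$-graph with unboundedly many exact extremal constructions that are pairwise far apart.
\end{abstract}

\section{Introduction}

Tur\'an \cite{Turan1941} showed in 1941 that exactly one graph of each order has the most edges among those avoiding a given clique. The same question can be asked for \emph{$r$-graphs}, whose edges are $r$-element sets of vertices. We write $v(H)$ and $|H|$ for the numbers of vertices and edges of an $r$-graph $H$. Forbidden families are always nonempty, and each of their members has an edge. For such a family $\calF$, let $\ex(n,\calF)$ be the largest size of an $n$-vertex $r$-graph with no subgraph in $\calF$, and let
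\[
 \pi(\calF)=\lim_{n\to\infty}\ex(n,\calF)/\tbinom nr
\]
be its \emph{Tur\'an density}. A sequence of $\calF$-free $r$-graphs is \emph{asymptotically extremal} if the orders tend to infinity and the edge densities tend to $\pi(\calF)$.

When $r=2$, every such sequence approaches a complete multipartite graph, by the stability theorem of Simonovits \cite{Simonovits}. Nothing of this kind is expected for $r\ge3$. For example, Kostochka \cite{Kostochka} found many essentially different constructions attaining the conjectured Tur\'an number of the tetrahedron $K_4^3$.

The following notion, due to Mubayi \cite{Mubayi} and Pikhurko \cite{Pikhurko}, measures this diversity. We state it in its equivalent sequential form. For $r$-graphs of equal order, the \emph{edit distance} $\dist(G,H)$ is the minimum of $|\psi(G)\triangle H|$ over all bijections $\psi:V(G)\to V(H)$.

\begin{definition}[\emph{stability number}]
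For a positive integer $t$, a family $\calF$ is \emph{$t$-stable} if there are $n$-vertex $r$-graphs $G_1(n),\ldots,G_t(n)$, for $n\in\mathbb N$, such that
\[
 \min_i\dist\bigl(H,G_i(v(H))\bigr)=o(v(H)^r)
\]
along every asymptotically extremal sequence of $\calF$-free $r$-graphs $H$. The \emph{stability number} $\xi(\calF)$ is the smallest such $t$, or $\infty$ if there is none.
\end{definition}

Finite families of $3$-graphs with stability number two, with any prescribed finite stability number, and with infinite stability number were constructed by Liu and Mubayi \cite{LiuMubayi}, by Liu, Mubayi and Reiher \cite{LMR}, and by Hou, Li, Liu, Mubayi and Zhang \cite{HLLMZ}, respectively. Liu and Pikhurko \cite{LiuPikhurko} produced further examples by mixing patterns. Li and Liu \cite{LiLiuTuring} showed that finite families can encode arbitrary computation in the \emph{space of extremal limits} $\calE(\calF)$. This is the set of limits of the homomorphism density vectors of asymptotically extremal sequences, with the product topology.

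Much less is known when only one $r$-graph is forbidden. The $3$-graphs of Balogh, Clemen and Luo \cite{BCL} have exponentially many extremal constructions, but are $1$-stable. Li and Liu \cite{LiLiu} then found a $3$-graph $F$ with $\pi(F)=2/9$ and $\xi(F)=\infty$, using constructions that are asymptotically extremal. This raises the question of which other behaviours of finite families occur for a single $r$-graph. For stability numbers and spaces of extremal limits, we show that all of them do.

For a finite family $\calF$ and a positive integer $q$, set
\[
 h:=(1-\pi(\calF))^{-1/(r-1)}\qquad\text{and}\qquad s:=h+q.
\]
For $n\ge v(H)$, the \emph{join} $J_n(H)$ is the $n$-vertex $r$-graph obtained from $H$ by adding $q$ independent sets, with sizes as equal as possible, and all $r$-sets that meet at least two of the $q+1$ parts.

We call $\calF$ \emph{irreducible} if there is $\gamma>0$ such that every $\calF$-free $r$-graph on $m\ge1/\gamma$ vertices with minimum degree at least $(\pi(\calF)-\gamma)\binom{m-1}{r-1}$ has independence number at most $(1/h-\gamma)m$. Informally, the extremal constructions for $\calF$ are not themselves joins with an independent set. Every finite family with $0<\pi(\calF)<1-2^{1-r}$ is irreducible (Lemma~\ref{lem:irreducible}).

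\begin{theorem}\label{thm:main}
Let $r\ge3$, let $\calF$ be a finite family of $r$-graphs with at most $N$ vertices each, and let $q\ge N^{2N+4}$. There is an $r$-graph $F$ such that $J_n(H)$ is $F$-free whenever $H$ is $\calF$-free, and the following hold.
\begin{enumerate}[label=\emph{(\roman*)},leftmargin=2.4em]
\item $\pi(F)=1-s^{1-r}$.
\item A sequence of $F$-free $r$-graphs $G$ with $n=v(G)\to\infty$ is asymptotically extremal if and only if $\dist(G,J_n(H))=o(n^r)$ for some asymptotically extremal sequence of $\calF$-free $r$-graphs $H$ with $v(H)=\lfloor hn/s\rfloor$.
\item $\xi(F)=\xi(\calF)$, and $\calE(F)$ is homeomorphic to $\calE(\calF)$.
\item If $\calF$ is irreducible and $n$ is sufficiently large, then the $n$-vertex $F$-free $r$-graphs with $\ex(n,F)$ edges are exactly the largest of the joins $J_n(H)$ with $H$ being $\calF$-free.
\end{enumerate}
\end{theorem}

Applying this to suitable families gives the following strengthening of the infinite-stability result of \cite{LiLiu}.

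\begin{theorem}\label{thm:values}
Let $r\ge3$.
\begin{enumerate}[label=\emph{(\roman*)},leftmargin=2.4em]
\item For every positive integer $t$ there is an $r$-graph $F$ with $\xi(F)=t$.
\item There is an $r$-graph $F$ with $\xi(F)=\infty$ and the following property. For all sufficiently large $n$ there are $n$-vertex $F$-free $r$-graphs $G_\alpha(n)$, $\alpha\in(0,1/2)$, each with exactly $\ex(n,F)$ edges, such that $\dist(G_\alpha(n),G_\beta(n))=\Omega_{\alpha,\beta}(n^r)$ whenever $\alpha\ne\beta$.
\end{enumerate}
\end{theorem}

The closest earlier transfer results concern densities. Ai, Ding, Liu and Yang \cite{ADLY} realized the value in Theorem~\ref{thm:main}(i), for every $q$, when $\calF$ already consists of one $r$-graph. Xiao and Yang \cite[Section~3.2]{XiaoYang} realized it for large $q$ when $\pi(\calF)$ is attained by a suitably represented class of bounded chromatic number, such as the blowups of a finite pattern. They forbid a categorical product of dense witnesses of a fixed order, and our $F$ is a rooted variant of such a product. Part (i) needs no hypothesis on the finite family. In particular, the finite families of transcendental density constructed by Li, Liu and Liu (see \cite[Section~1]{LiLiuTuring}) yield single hypergraphs of transcendental density. The cost of this generality is that $F$ is very large and has density close to one, in contrast with the $28$-vertex example of \cite{LiLiu}.

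There are three steps in the proof. Call an $r$-graph \emph{colourable} if its vertex set splits into an $\calF$-free part and $q$ independent sets. In Section~\ref{sec:products} we show that a product of any number of dense non-colourable $r$-graphs is non-colourable. In Section~\ref{sec:density} we apply this to all dense non-colourable $r$-graphs of bounded order to obtain $F$, and use sampling to colour $F$-free $r$-graphs of large minimum degree. In Section~\ref{sec:stability} we show that the join preserves edit distance exactly, and deduce both theorems.

\section{Preliminaries}\label{sec:preliminaries}

A \emph{homomorphism} $G\to H$ is a vertex map that sends every edge onto an edge, and $t(G,H)$ is the probability that a uniformly random map $V(G)\to V(H)$ is a homomorphism. The \emph{categorical product} $G_1\times\cdots\times G_k$ has vertex set $\prod_jV(G_j)$, and an $r$-set is an edge when each of its $k$ projections is an edge.

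A \emph{blowup} of $T$ replaces the vertices by disjoint sets and each edge by all its transversals. For $R\subseteq V(T)$, let $T[R;m]$ be the blowup in which each vertex of $R$ has one copy and every other vertex has $m$ copies. The \emph{Lagrangian} of $T$ is the maximum of $p_T(x)=\sum_{e\in T}\prod_{v\in e}x_v$ over the standard simplex. We call $T$ \emph{$2$-covered} if each pair of its vertices lies in an edge. Every homomorphism from such an $r$-graph is injective.

We use three standard results.
\begin{itemize}[leftmargin=1.6em]
\item \emph{Erd\H os's theorem} \cite{Erdos}. For fixed $j,m$ and $\kappa>0$ and large $n$, every set of at least $\kappa n^j$ ordered $j$-tuples from an $n$-set contains a product $A_1\times\cdots\times A_j$ with all $|A_i|=m$.
\item \emph{The removal lemma} \cite{Gowers,NRS,RodlSkokan}. An $n$-vertex $r$-graph with $o(n^{v(A)})$ copies of a fixed $r$-graph $A$ can be made $A$-free by deleting $o(n^r)$ edges.
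\item \emph{Zykov symmetrization} (see \cite{HLLMZ}). If $\calF$ is closed under homomorphic images, then $\ex(n,\calF)$ is attained by a blowup of a $2$-covered $\calF$-free $r$-graph.
\end{itemize}

Fix $r,\calF,N,q$ as in Theorem~\ref{thm:main}, and put $M:=N^{N+2}$. Thus $N\ge r$ and $q\ge M^2$. Given a map $c:V(G)\to\{0,1,\ldots,q\}$, a \emph{violation} is an edge that is monochromatic in a nonzero colour, or the vertex set of a copy of a member of $\calF$ in colour $0$. Each violation has at most $N$ vertices. A \emph{colouring} is a map with no violation, and we denote its classes by $W=c^{-1}(0)$ and $I_i=c^{-1}(i)$ for $i\in[q]$. Subgraphs of colourable $r$-graphs are colourable.

It is convenient to count missing edges with weights. To give $G$ \emph{total mass} $a$ is to give each vertex mass $a/v(G)$. We write $\mu$ for this measure and for its powers. An ordered $r$-tuple is a \emph{non-edge} if its entries do not form an edge, which includes all tuples with a repeated entry. For $\bx\in V(G)^\ell$ with $1\le\ell\le r-1$, put
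\[
 \Lambda(\bx):=\{\by\in V(G)^{r-\ell}:(\bx,\by)\text{ is a non-edge}\},
 \qquad \nu(\bx):=\mu(\Lambda(\bx)).
\]
If $\ell\le r-2$, then $\nu(\bx)=\int\nu(\bx,y)\,d\mu(y)$, and so
\begin{equation}\label{eq:markov}
 \mu\{y:\nu(\bx,y)>\tau\}\le\nu(\bx)/\tau\qquad\text{for all }\tau>0.
\end{equation}
By the definition of $h$, if $v(G)\to\infty$, the total mass is bounded, and $G[U]$ is $\calF$-free, then
\begin{equation}\label{eq:free}
 \mu\{\text{non-edges in }U^r\}\ge h^{1-r}\mu(U)^r-o(1).
\end{equation}

We say that $G$ is \emph{$a$-dense} if $\nu(v)\le1$ for every vertex $v$ when the total mass is $a$. Equivalently, its minimum degree is at least $(1-a^{1-r})v(G)^{r-1}/(r-1)!$. In this case, a set of mass $a'>0$ induces an $a'$-dense subgraph.

\begin{lemma}\label{lem:clique}
If $k\ge r$ and $a\ge k^2$, then every $a$-dense $r$-graph contains a clique on $k$ vertices.
\end{lemma}

\begin{proof}
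Choose $k$ vertices independently and uniformly. Any given $r$ of them form a non-edge with probability at most $a^{1-r}$, and $\binom kr<k^{2(r-1)}\le a^{r-1}$.
\end{proof}

\begin{lemma}\label{lem:irreducible}
If $0<\pi(\calF)<1-2^{1-r}$, then $\calF$ is irreducible.
\end{lemma}

\begin{proof}
The hypothesis says that $1<h<2$. If $\calF$ is not irreducible, then there are arbitrarily large $\calF$-free $r$-graphs which, at total mass $h$, satisfy $\nu(v)\le1+o(1)$ for all $v$ and have an independent set $I$ with $\mu(I)\ge1-o(1)$. For $v\in I$ we have $I^{r-1}\subseteq\Lambda(v)$. Hence $\mu(I)=1+o(1)$ and $\mu(\Lambda(v)\setminus I^{r-1})=o(1)$. The non-edges therefore have mass at most $1+(h-1)^r+o(1)$. By \eqref{eq:free} they have mass at least $h-o(1)$, which is impossible because $(h-1)^r<h-1$.
\end{proof}

\section{Products of dense $r$-graphs}\label{sec:products}

An \emph{obstruction} is a pair $(T,R)$ in which $T$ is a non-colourable $r$-graph, $R\subseteq V(T)$ is a set of at most $M$ \emph{roots}, and $T-R$ is $q$-dense. We show that any finite list of obstructions can be merged into one non-colourable $r$-graph. The roots are needed only for the exact result. The corresponding statement for ordinary graph colourings, without a density assumption, is Hedetniemi's conjecture, which is false \cite{Shitov}.

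\subsection{Covering independent sets}

Let $G_1,\ldots,G_k$ be $q$-dense $r$-graphs with vertex sets $V_1,\ldots,V_k$, each with total mass $q$, and let $P$ be their product. We write $\mu_j,\Lambda_j,\nu_j$ for the quantities in $G_j$. When $\Lambda_j$ or $\nu_j$ is applied to a tuple of vertices of $P$, the tuple is first projected to $G_j$. A \emph{cover} of $I\subseteq V(P)$ is a list of sets $B_j\subseteq V_j$ such that every $x\in I$ has $x_j\in B_j$ for some $j$.

The first lemma is the degree count behind the tree suspensions of \cite{ADLY}, carried out in all factors at once.

\begin{lemma}\label{lem:cover}
Let $I$ be independent in $P$, and let $\beta_1,\ldots,\beta_k>0$. Suppose that some $\bz\in I^\ell$ with $1\le\ell\le r-1$ satisfies $\nu_j(\bz)\le\beta_j^{r-\ell}$ for all $j$. Then $I$ has a cover with $\mu_j(B_j)\le\beta_j$ for all $j$. In particular, every independent set has a cover with $\mu_j(B_j)\le1$ for all $j$.
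\end{lemma}

\begin{proof}
Choose such a tuple $\bz$ with $\ell$ maximal. If $\ell=r-1$, take $B_j=\Lambda_j(\bz)$. For $x\in I$ the tuple $(\bz,x)$ is a non-edge of $P$, so one of its projections is a non-edge, as required. If $\ell<r-1$, take
\[
 B_j=\{y\in V_j:\nu_j(\bz,y)>\beta_j^{r-\ell-1}\}.
\]
These sets cover $I$ by the maximality of $\ell$, and $\mu_j(B_j)\le\beta_j$ by \eqref{eq:markov}. The last assertion is trivial if $I$ is empty, and otherwise follows by taking $\bz$ to be any vertex of $I$.
\end{proof}

For $S\subseteq[k]$ and $w\in\prod_{j\in S}V_j$, the \emph{fibre} over $w$ consists of the vertices of $P$ that agree with $w$ on $S$. The key observation is that independent sets meeting a common fibre can share part of their covers. This is where we use $r\ge3$.

\begin{lemma}\label{lem:shared}
Let $S\subseteq[k]$ and $w\in\prod_{j\in S}V_j$. There are sets $E_j\subseteq V_j$ with $\mu_j(E_j)\le2^{r-2}$, for $j\in S$, such that every independent set $I$ meeting the fibre over $w$ has a cover with
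\[
 \mu_j(B_j\setminus E_j)\le\tfrac12\quad(j\in S),
 \qquad \mu_j(B_j)\le1\quad(j\notin S).
\]
\end{lemma}

\begin{proof}
Put $E_j=\{y:\nu_j(w_j,y)>2^{2-r}\}$, which has mass at most $2^{r-2}$ by \eqref{eq:markov}. Let $z\in I$ lie in the fibre. Take $B_j=E_j$ for $j\in S$, and $B_j=\{y:\nu_j(z_j,y)>1\}$ for $j\notin S$. If these sets cover $I$, we are done by \eqref{eq:markov}. Otherwise some $z'\in I$ avoids all of them. Then Lemma~\ref{lem:cover} applies to $\bz=(z,z')$, with $\beta_j=1/2$ for $j\in S$ and $\beta_j=1$ for $j\notin S$.
\end{proof}

\subsection{Merging obstructions}

\begin{proposition}\label{prop:merge}
For any obstructions $(T_1,R_1),\ldots,(T_k,R_k)$, where $k\ge1$, there is a non-colourable $r$-graph $F$ that is contained in $T_j[R_j;v(F)]$ for every $j$.
\end{proposition}

\begin{proof}
Use the notation above with $G_j=T_j-R_j$. By Lemma~\ref{lem:clique}, each $G_j$ has a clique $u_j^1,\ldots,u_j^M$. For $x\in V(T_j)$ and $a\in[M]$, let $\langle x,a\rangle_j$ be the vertex of $T_1\times\cdots\times T_k$ whose $j$th coordinate is $x$ and whose $j'$th coordinate is $u_{j'}^a$ for each $j'\ne j$. Fix injections $\iota_j:R_j\to[M]$. Let $F$ be the subgraph of $T_1\times\cdots\times T_k$ induced by
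\[
 V(P)\cup\{\langle x,\iota_j(x)\rangle_j:j\in[k],\ x\in R_j\}.
\]
Under the projection $F\to T_j$, each vertex of $R_j$ has exactly one preimage. Hence $F\subseteq T_j[R_j;v(F)]$.

Suppose, for a contradiction, that $c$ is a colouring of $F$. Put $b:=2N^2+2^{r-1}$, so that $2bN\le M$. Call a nonempty set $S\subseteq[k]$ \emph{rich} if the fibre over some point of $\prod_{j\in S}V_j$ contains at least $2b$ nonzero colours. The set $[k]$ is not rich, since its fibres are single vertices. It therefore suffices to show that all singletons are rich, and that the union of two disjoint rich sets is rich.

For singletons we choose a repeated colour along a clique, an idea of Burr, Erd\H os and Lov\'asz \cite{BEL} that is also used in \cite{XiaoYang}. Suppose that $\{j\}$ is not rich. For each $x\in V_j$, the values $c(\langle x,a\rangle_j)$ with $a\in[M]$ include at most $2b$ colours, counting $0$. Let $c'(x)$ be a colour that occurs for at least $N$ indices $a$. For $x\in R_j$, let $c'(x)=c(\langle x,\iota_j(x)\rangle_j)$. As $T_j$ is not colourable, $c'$ has a violation $D$. Since $|D|\le N$, we can choose distinct indices $a(x)$ for $x\in D$ such that $c(\langle x,a(x)\rangle_j)=c'(x)$: use $\iota_j$ on the roots, and then treat the other vertices greedily. The map $x\mapsto\langle x,a(x)\rangle_j$ embeds $T_j[D]$ in $F$ and preserves colours. Thus $c$ has a violation, a contradiction.

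Now let $S_1,S_2$ be disjoint rich sets, and suppose that $S=S_1\cup S_2$ is not rich. Choose disjoint sets $\Gamma_1,\Gamma_2$ of $b$ nonzero colours each, occurring in fibres that witness the richness of $S_1$ and $S_2$, respectively. For each $i\in[q]$ choose a cover $(B_{ij})_{j\in[k]}$ of $c^{-1}(i)\cap V(P)$. For $i\in\Gamma_1\cup\Gamma_2$ use Lemma~\ref{lem:shared} with the corresponding fibre, and for the other colours use the last assertion of Lemma~\ref{lem:cover}. Then $\mu_j(B_{ij})\le1$ whenever $j\notin S$, while for $j\in S$,
\[
 \mu_j\Bigl(\bigcup_{i\in[q]}B_{ij}\Bigr)\le(q-b)+\frac b2+2^{r-2}=q-N^2.
\]
By Lemma~\ref{lem:clique}, for each $j\in S$ there is a clique $y_j^1,\ldots,y_j^N$ in $G_j$ avoiding all the sets $B_{ij}$.

Let $\Gamma$ be the set of nonzero colours occurring in the fibres over the $N$ points $(y_j^a)_{j\in S}$, $a\in[N]$. Since $S$ is not rich, $|\Gamma|<2bN\le q-N^2$. Hence for each $j\notin S$ there is a clique $y_j^1,\ldots,y_j^N$ in $G_j$ avoiding $\bigcup_{i\in\Gamma}B_{ij}$. The vertices $y^a=(y_j^a)_{j\in[k]}$ form a clique of order $N$ in $P$. If $y^a$ had a nonzero colour $i$, then $i\in\Gamma$, so $y_j^a\notin B_{ij}$ for every $j$, contrary to the definition of a cover. The whole clique therefore has colour $0$. It contains a member of $\calF$, which is the desired contradiction.
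\end{proof}

\section{The Tur\'an density and Tur\'an number of $F$}\label{sec:density}

\subsection{Colourings near the extremal density}

Put $p:=1-s^{1-r}$. Unless stated otherwise, all $r$-graphs in this section have total mass $s$.

\begin{lemma}\label{lem:convex}
A colourable $r$-graph $G$ on $n\to\infty$ vertices has edge density at most $p+o(1)$. Its density is $p+o(1)$ if and only if $\mu(W)=h+o(1)$, each $\mu(I_i)=1+o(1)$, the density of $G[W]$ is $\pi(\calF)+o(1)$, and only $o(n^r)$ non-edges meet two different classes.
\end{lemma}

\begin{proof}
By \eqref{eq:free} and Jensen's inequality, the non-edges inside the classes have mass at least
\[
 h\Bigl(\frac{\mu(W)}h\Bigr)^r+\sum_{i=1}^q\mu(I_i)^r-o(1)\ge s-o(1).
\]
The density is $p+o(1)$ exactly when the non-edges have total mass $s+o(1)$. The characterization follows from the strict convexity of $x^r$.
\end{proof}

\begin{lemma}\label{lem:rigid}
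For every $\eta>0$, the following holds for all sufficiently small $\epsilon>0$. Every colouring of an $(s-2\epsilon)$-dense $r$-graph $G$ with $v(G)\ge1/\epsilon$ satisfies:
\begin{enumerate}[label=\emph{(\roman*)},leftmargin=2.4em]
\item $|\mu(W)-h|\le\eta$, and $|\mu(I_i)-1|\le\eta$ for all $i$;
\item $I_i^{r-1}\subseteq\Lambda(v)$ and $\mu(\Lambda(v)\setminus I_i^{r-1})\le\eta$ for all $i$ and all $v\in I_i$;
\item fewer than $N$ vertices $v\in W$ have $\mu(\Lambda(v)\cap W^{r-1})\le1/(2N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\epsilon\to0$, so that $\nu(v)\le1+o(1)$ uniformly in $v$. Independence gives $I_i^{r-1}\subseteq\Lambda(v)$ for $v\in I_i$, and hence $\mu(I_i)\le1+o(1)$. Thus $\mu(W)\ge h-o(1)$. By \eqref{eq:free},
\[
 h^{1-r}\mu(W)^r-o(1)\le(1+o(1))\mu(W),
\]
so also $\mu(W)\le h+o(1)$. Since the masses of the classes sum to $h+q$, parts (i) and (ii) follow.

For (iii), fix $\beta>0$ with $\binom r2\beta^2(h+\beta)^{r-2}\le r\beta/4$. Suppose that distinct vertices $v_1,\ldots,v_N\in W$ satisfy the inequality in (iii), and let $W'=W\setminus\{v_1,\ldots,v_N\}$. Add to $G[W']$ a set of new vertices of mass $\beta+o(1)$, each with the same mass as an old vertex. As the link of each new vertex, take the $(r-1)$-subsets of $W'$ that form an edge with every $v_i$. The resulting $r$-graph is $\calF$-free, because in a copy of a member of $\calF$ the new vertices could be replaced by distinct vertices $v_i$.

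Classify its non-edges according to whether zero, one, or at least two entries are new. Their total mass is at most
\[
 h+\frac{r\beta}2+\binom r2\beta^2(h+\beta)^{r-2}+o(1)\le h+\frac{3r\beta}4+o(1).
\]
By \eqref{eq:free}, it is at least $h^{1-r}(h+\beta)^r-o(1)\ge h+r\beta-o(1)$, a contradiction.
\end{proof}

\subsection{The forbidden $r$-graph}

\begin{proposition}\label{prop:structure}
There are a non-colourable $r$-graph $F$ and a constant $\epsilon>0$ such that the following hold for $(s-\epsilon)$-dense $F$-free $r$-graphs $G$ on $n$ vertices.
\begin{enumerate}[label=\emph{(\roman*)},leftmargin=2.4em]
\item For every $\delta>0$, if $n$ is sufficiently large, then $G$ can be made colourable by deleting at most $\delta n^r$ edges.
\item If $\calF$ is irreducible and $n$ is sufficiently large, then $G$ is colourable.
\end{enumerate}
\end{proposition}

\begin{proof}
Put
\[
 \theta:=\frac1{20N},\qquad f:=\lceil(2s)^q\rceil,\qquad \rho:=Mf.
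\]
Choose $\eta>0$ small in terms of $r$ and $\theta$, and also in terms of $h$ and $\gamma$ if $\calF$ is irreducible. Next choose $\epsilon\le\eta$ as in Lemma~\ref{lem:rigid}, and then a sufficiently large integer $L\ge1/\epsilon$. None of these constants depends on $\delta$. Let $F$ be given by Proposition~\ref{prop:merge}, applied to all obstructions with at most $L+\rho$ vertices, up to isomorphism. This list is nonempty, since it includes the complete $r$-graph on $L$ vertices with no roots.

Let $G$ be as in the statement, with vertex set $V$. We use its $F$-freeness only through the following claim.

\begin{claim}\label{cl:few}
Let $R\subseteq V$ and $1\le j\le L+\rho-|R|$. Uniformly in $G$ and $R$, only $o(n^j)$ sets $X\subseteq V\setminus R$ of size $j$ make $(G[X\cup R],R)$ an obstruction.
\end{claim}

Indeed, otherwise $\Omega(n^j)$ ordered tuples span, together with $R$, the same labelled obstruction $(T,R)$. Erd\H os's theorem then gives $F\subseteq T[R;v(F)]\subseteq G$.

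\emph{Candidate colourings.}
Define a pseudometric on $V$ by $d(u,v)=\mu(\Lambda(u)\triangle\Lambda(v))$, and let $B(v,\tau)$ be the closed ball of radius $\tau$. Call $v$ \emph{heavy} if $\mu(B(v,\theta))\ge1/2$. Let $C$ be a maximal set of heavy vertices at pairwise distances greater than $2\theta$. Then $|C|\le2s$, and each heavy vertex is within $2\theta$ of $C$.

A \emph{frame} is a tuple $\ba=(a_1,\ldots,a_q)\in C^q$ for which the balls $B(a_i,4\theta)$ are pairwise disjoint. There are at most $f$ frames. For a frame $\ba$ and a set $Z\subseteq V$, let $c_{\ba,Z}$ assign colour $i$ to $B(a_i,4\theta)\setminus Z$ for each $i\in[q]$, and colour $0$ to all remaining vertices.

\emph{Sampling.}
For $Y\subseteq V$, let $\mu_Y,\Lambda_Y,\nu_Y,d_Y$ be computed in $G[Y]$ with total mass $s$. Call $Y$ \emph{typical} if $|Y|\ge L$, the $r$-graph $G[Y]$ is $(s-2\epsilon)$-dense, and for all $u,v\in Y$,
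\[
 |d_Y(u,v)-d(u,v)|\le\eta,\qquad \mu_Y(B(v,\theta)\cap Y)\le\mu(B(v,\theta))+\eta.
\]
In particular, $G[Y]$ is then $q$-dense. Let $X$ consist of $L$ independent uniformly random vertices. For every fixed $R\subseteq V$ with $|R|\le\rho$, and large $n$,
\begin{equation}\label{eq:sample}
 \Pr\bigl[\,|X|=L,\ X\cap R=\emptyset,\text{ and }X\cup R\text{ is typical}\,\bigr]\ge1-\frac1{2f+2}.
\end{equation}
To see this, compute $\nu_Y(v)$, $d_Y(u,v)$ and $\mu_Y(B(v,\theta)\cap Y)$ on the list formed by $R$ and the sample, and condition on the entries $u,v$. Each quantity has expectation within $O(1/L)$ of its value in $G$, and changes by $O(1/L)$ when another sample point is changed. The bounded differences inequality \cite{McDiarmid} and a union bound give failure probability $O(L^2e^{-\Omega(L)})+O(L^2/n)$, where the second term accounts for repeated vertices. The implied constants do not depend on $L$, $n$, $G$ or $R$, so \eqref{eq:sample} follows.

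\begin{claim}\label{cl:frame}
Let $Y$ be typical, and let $c$ be a colouring of $G[Y]$ with classes $W,I_1,\ldots,I_q$.
\begin{enumerate}[label=\emph{(\alph*)},leftmargin=2.4em]
\item Each $I_i$ is nonempty and has $d$-diameter at most $\theta$. Vertices in different sets $I_i$ are at $d$-distance at least $1$.
\item There is $\ba\in C^q$ with $I_i\subseteq B(a_i,3\theta)$ for all $i$.
\item If $\ba\in C^q$ and $I_i\subseteq B(a_i,4\theta)$ for all $i$, then $\ba$ is a frame, and $c$ is the restriction of $c_{\ba,Z}$ to $Y$ for some $Z$ with $|Z|<N$.
\end{enumerate}
\end{claim}

By Lemma~\ref{lem:rigid}(i) and (ii), distances within one set $I_i$ are at most $3\eta\le\theta$. Distances between two of these sets are at least $2(1-\eta)^{r-1}-3\eta\ge1$. This proves (a). For $v\in I_i$ we get $\mu(B(v,\theta))\ge\mu_Y(I_i)-\eta\ge1/2$. Thus $v$ is heavy, and (b) follows. In (c), the balls are disjoint by (a), since $16\theta<1$. Put $Z=W\cap\bigcup_iB(a_i,4\theta)$, so that $c=c_{\ba,Z}$ on $Y$. If $v\in Z\cap B(a_i,4\theta)$ and $u\in I_i$, then
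\[
 \mu_Y(\Lambda_Y(v)\cap W^{r-1})\le d_Y(u,v)+\eta\le8\theta+2\eta\le\frac1{2N}.
\]
Lemma~\ref{lem:rigid}(iii) gives $|Z|<N$, proving the claim.

\emph{Proof of (i).}
Suppose that more than $\delta n^r$ deletions are needed. By the removal lemma, for each frame $\ba$ there is $j\le N$ such that $c_{\ba,\emptyset}$ has $\Omega_\delta(n^j)$ violations of size $j$. Choose $N$ such violations for each frame, all pairwise disjoint, and let $R$ be their union. This gives $\Omega_\delta(n^\ell)$ sets $R$ of a common size $\ell\le N^2f\le\rho$. If there is no frame, we take $R=\emptyset$ and $\ell=0$. By \eqref{eq:sample}, there are $\Omega_\delta(n^{\ell+L})$ typical sets $Y$ of size $\ell+L$ containing such a set $R$.

None of these $r$-graphs $G[Y]$ is colourable. By Claim~\ref{cl:frame}, a colouring would agree with some $c_{\ba,Z}$ with $|Z|<N$. But $Z$ misses one of the $N$ violations chosen for $\ba$, and this remains a violation of $c_{\ba,Z}$. Hence every $(G[Y],\emptyset)$ is an obstruction, contradicting Claim~\ref{cl:few}.

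\emph{Proof of (ii).}
Suppose that $G$ is not colourable. For each frame $\ba$, we first find a set $R_\ba$ of at most $M$ vertices that contains a violation of $c_{\ba,Z}$ for every $Z$ with $|Z|<N$. We use a bounded search tree, a device that also appears in \cite{LiLiuTuring,XiaoYang}. For each $Z\subseteq V$, fix a violation $D(Z)$ of $c_{\ba,Z}$. Set
\[
 \calZ_0=\{\emptyset\},\qquad
 \calZ_{j+1}=\{Z\cup\{v\}:Z\in\calZ_j,\ v\in D(Z)\setminus Z\},\qquad
 R_\ba=\bigcup_{j<N}\ \bigcup_{Z\in\calZ_j}D(Z).
\]
Then $|R_\ba|\le N+N^2+\cdots+N^N\le M$. Given $Z^*$ with $|Z^*|<N$, choose a largest $Z\in\bigcup_j\calZ_j$ contained in $Z^*$. Maximality gives $D(Z)\cap Z^*\subseteq Z$. Thus $c_{\ba,Z^*}$ and $c_{\ba,Z}$ agree on $D(Z)\subseteq R_\ba$, as required.

By \eqref{eq:sample}, there are $\Omega(n^L)$ typical $L$-sets $X$ such that, for every frame $\ba$, the set $X$ avoids $R_\ba$ and $X\cup R_\ba$ is typical. We show that, for each such $X$, either $G[X]$ or one of the $r$-graphs $G[X\cup R_\ba]$ is non-colourable. As there are at most $f+1$ choices of root set, this contradicts Claim~\ref{cl:few}.

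Suppose that $G[X]$ has a colouring with classes $W,I_1,\ldots,I_q$, and take a frame $\ba$ as in Claim~\ref{cl:frame}(b). Suppose also that $G[X\cup R_\ba]$ has a colouring $c'$ with independent classes $I_1',\ldots,I_q'$. Lemma~\ref{lem:rigid}, applied to the restriction of $c'$ to $X$, gives $\mu_X(I_i'\cap X)\ge1-\eta$.

The $r$-graph $G[W]$ is $\calF$-free and $(h-\eta)(1-2\epsilon/s)$-dense, and it has at least $(h-\eta)L/s$ vertices. By irreducibility and the choice of constants, its independent sets have $\mu_X$-mass at most
\[
 (1/h-\gamma)(h+\eta)<1-\eta.
\]
Hence each $I_i'$ meets some $I_{\sigma(i)}$. Claim~\ref{cl:frame}(a), applied to $c'$, shows that $I_i'\subseteq B(a_{\sigma(i)},4\theta)$, and then that $\sigma$ is a permutation. After renaming the colours, Claim~\ref{cl:frame}(c) shows that $c'$ agrees with some $c_{\ba,Z}$ with $|Z|<N$. This is impossible, since $R_\ba$ contains a violation of that map.
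\end{proof}

From now on, $F$ is the $r$-graph given by Proposition~\ref{prop:structure}.

\begin{proposition}\label{prop:density}
We have $\pi(F)=p$, and the members of every asymptotically extremal sequence of $F$-free $r$-graphs can be made colourable by deleting $o(n^r)$ edges. If $\calF$ is irreducible and $n$ is large, then every $n$-vertex $F$-free $r$-graph with $\ex(n,F)$ edges is colourable.
\end{proposition}

\begin{proof}
Colourable $r$-graphs are $F$-free, so Lemma~\ref{lem:convex} gives $\pi(F)\ge p$. Fix $\zeta>0$ such that every $r$-graph of large order $m$ with minimum degree at least $(p-\zeta)\binom{m-1}{r-1}$ is $(s-\epsilon)$-dense.

Let $G$ be an $n$-vertex member of an asymptotically extremal sequence. Repeatedly delete a vertex of degree less than $(p-\zeta)\binom{m-1}{r-1}$, where $m$ is the current order. Each deletion increases the number of edges minus $\pi(F)\binom mr$ by at least $\zeta\binom{m-1}{r-1}$. This difference starts at $o(n^r)$ and never exceeds $o(n^r)$. The process therefore stops after $o(n)$ steps, at an $(s-\epsilon)$-dense $r$-graph $G'$. By Proposition~\ref{prop:structure}(i), deleting $o(n^r)$ edges makes $G$ colourable. Lemma~\ref{lem:convex} now gives $\pi(F)=p$.

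For the last assertion, let $g(m)$ be the largest size of a colourable $r$-graph on $m$ vertices. By Lemma~\ref{lem:convex}, a colouring of an $r$-graph attaining $g(m-1)$ has $|I_1|=(1/s+o(1))m$. Adding a vertex to $I_1$ shows that
\[
 g(m)-g(m-1)\ge(p-o(1))\tbinom{m-1}{r-1}.
\]
Now let $|G|=\ex(n,F)\ge g(n)$. If the process deletes any vertex, then $|G'|>g(v(G'))$. This contradicts Proposition~\ref{prop:structure}(ii). Hence $G=G'$, and $G$ is colourable.
\end{proof}

\section{Joins and stability}\label{sec:stability}

\subsection{The join is an isometry}

The next proof follows the orbits of a bijection, as in the involution principle of Garsia and Milne \cite{GarsiaMilne}.

\begin{lemma}\label{lem:isometry}
If $v(H)=v(H')\le n$, then $\dist(J_n(H),J_n(H'))=\dist(H,H')$.
\end{lemma}

\begin{proof}
Complementation preserves edit distance and turns joins into disjoint unions. It is therefore enough to show that $\dist(A\sqcup C,A'\sqcup C)=\dist(A,A')$ for all $r$-graphs $A,A',C$ with $v(A)=v(A')$. The inequality $\le$ is clear.

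For the converse, let $\psi$ be an optimal bijection from $A\sqcup C$ to $A'\sqcup C$. Starting from $v\in V(A)$, apply $\psi$ repeatedly for as long as the image lies in $V(C)$. Since $\psi$ is injective and $v\notin V(C)$, no vertex repeats, so the path ends at a vertex $\phi(v)\in V(A')$. Different paths are disjoint, and hence $\phi$ is a bijection.

Call an edge of $A\sqcup C$ \emph{lost} if its image is not an edge, and let $\ell$ be the number of lost edges. Starting from $e\in A$, apply $\psi$ for as long as the image is an edge of $C$. The resulting paths of edges of $A\sqcup C$ are again finite and pairwise disjoint. The last edge of such a path is either lost or mapped to an edge of $A'$, and in the second case that edge is $\phi(e)$. Thus $|\phi(A)\setminus A'|\le\ell$, and
\[
 |\phi(A)\triangle A'|\le2\ell+|A'|-|A|=\dist(A\sqcup C,A'\sqcup C).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
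If $H$ is $\calF$-free, then $J_n(H)$ is colourable and hence $F$-free. Part (i) is in Proposition~\ref{prop:density}. Put $m(n)=\lfloor hn/s\rfloor$. Since $h<s$, this function takes every positive integer value.

The ``if'' direction of (ii) follows from Lemma~\ref{lem:convex}. For the other direction, use Proposition~\ref{prop:density} to make $G$ colourable by deleting $o(n^r)$ edges, and apply Lemma~\ref{lem:convex}. The class $W$ has $m(n)+o(n)$ vertices and spans an asymptotically extremal $\calF$-free $r$-graph. Deleting $o(n)$ vertices, or adding $o(n)$ isolated vertices, gives the required $H$.

We turn to (iii). If $H_1(m),\ldots,H_t(m)$ witness that $\calF$ is $t$-stable, then by (ii) and Lemma~\ref{lem:isometry} the joins $J_n(H_i(m(n)))$ witness that $F$ is $t$-stable. Conversely, suppose that $G_1(n),\ldots,G_t(n)$ witness that $F$ is $t$-stable. For each $m$, fix $n$ with $m(n)=m$, and let $H_i(m)$ be an $m$-vertex $r$-graph whose join is closest to $G_i(n)$. For every $m$-vertex $r$-graph $H$,
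\[
 \dist(H,H_i(m))=\dist\bigl(J_n(H),J_n(H_i(m))\bigr)\le2\dist(J_n(H),G_i(n)).
\]
If $H$ runs through an asymptotically extremal sequence for $\calF$, then $J_n(H)$ does so for $F$, and the minimum of the right side over $i$ is $o(m^r)$. Thus $\calF$ is $t$-stable, and $\xi(F)=\xi(\calF)$.

By inclusion--exclusion, the limiting homomorphism densities of a sequence and those of its complements determine each other continuously. Since densities are multiplicative over components, we may use the limits of $t(A,\overline H)$, with $A$ connected, as coordinates on the spaces of extremal limits. For connected $A$ and $v(H)=m(n)$,
\[
 t\bigl(A,\overline{J_n(H)}\bigr)=(h/s)^{v(A)}\,t(A,\overline H)+qs^{-v(A)}+o(1).
\]
This is an invertible affine change in each coordinate. By (ii), it maps $\calE(\calF)$ onto $\calE(F)$, which completes the proof of (iii).

Finally, let $\calF$ be irreducible and let $n$ be large. By Proposition~\ref{prop:density}, the extremal $F$-free $r$-graphs are exactly the largest colourable ones. Such an $r$-graph contains all $r$-sets meeting two classes. Its independent classes have linear size by Lemma~\ref{lem:convex}, so by strict convexity their sizes differ by at most one. This proves (iv).
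\end{proof}

\subsection{Prescribed stability numbers}

It remains to supply finite families in every uniformity. We use the main theorem of Liu and Pikhurko, including its stability part, in the special case of patterns without recursive parts.

\begin{theorem}[\cite{LiuPikhurko}]\label{thm:LP}
Let $r\ge3$, and let $T_1,\ldots,T_t$ be $r$-graphs such that deleting any vertex of any $T_i$ strictly decreases its Lagrangian. There is a finite family $\calF$ such that all blowups of the $T_i$ are $\calF$-free, and the $n$-vertex members of any asymptotically extremal sequence for $\calF$ are each within $o(n^r)$ edits of a blowup of some $T_i$.
\end{theorem}

For a $3$-graph $T$, let $T^+$ be the $r$-graph obtained by adding the same $r-3$ new vertices to every edge. As in \cite{LMR}, we obtain templates with equal Lagrangians from complements of sparse regular $3$-graphs.

\begin{lemma}\label{lem:finite}
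For all $r\ge3$ and $t\ge1$, some finite family of $r$-graphs has stability number $t$.
\end{lemma}

\begin{proof}
Put $k=2t+25$. For $i\in[t]$, let $D_i$ be the disjoint union of two $3$-uniform tight cycles of lengths $i+3$ and $k-i-3$, and let $T_i$ be its complement. The $D_i$ are $3$-regular and pairwise non-isomorphic, and each has $k$ edges.

Write a point of the simplex as $x=u+z$, where $u$ is the uniform vector. Then $\sum_vz_v=0$ and $-1/k\le z_v\le1$. For the complete $3$-graph $K$ on $k$ vertices,
\[
 p_K(x)=\frac16\Bigl(1-3\sum_vx_v^2+2\sum_vx_v^3\Bigr)\le p_K(u)-\Bigl(\frac16-\frac1k\Bigr)\|z\|_2^2.
\]
For a triple $abc$, put $w=z_a^2+z_b^2+z_c^2$. We have $z_az_b+z_az_c+z_bz_c\ge-w/2$. Also $z_az_bz_c\ge-w/(2k)$, since a negative product has a factor in $[-1/k,0)$. Summing over the edges of $D_i$, the linear terms cancel by regularity, and we get $p_{D_i}(x)\ge p_{D_i}(u)-\frac3k\|z\|_2^2$. Hence
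\[
 p_{T_i}(x)\le p_{T_i}(u)-\Bigl(\frac16-\frac4k\Bigr)\|z\|_2^2.
\]
Thus $u$ is the unique maximizer, and the maximum does not depend on $i$. The polynomial of $T_i^+$ is $y_1\cdots y_{r-3}\,p_{T_i}(x)$. So the $T_i^+$ also have equal Lagrangians, each attained at a unique vector with all entries positive.

Let $\calF$ be given by Theorem~\ref{thm:LP} for $T_1^+,\ldots,T_t^+$. The $t$ optimal blowups are asymptotically extremal, and by the uniqueness of the maximizers they witness that $\calF$ is $t$-stable.

The $T_i^+$ are $2$-covered and have equal orders and sizes. They are pairwise non-isomorphic, because the added vertices are exactly those lying in every edge. Hence no blowup of $T_j^+$ contains $T_i^+$ when $i\ne j$. The optimal blowup of $T_i^+$ contains $\Omega(n^{k+r-3})$ copies of $T_i^+$, and each edge lies in $O(n^{k-3})$ of them. The $t$ optimal blowups are therefore at pairwise distance $\Omega(n^r)$, and fewer than $t$ models cannot approximate them all.
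\end{proof}

For the infinite case we use the crossed blowups of \cite{HLLMZ}, separated by the codegree statistic used in \cite{LiLiu}.

\begin{lemma}\label{lem:infinite}
For every $r\ge3$ there is a finite family $\calF$ with $\pi(\calF)=r!/r^r$ and the following property. There are $m$-vertex $\calF$-free $r$-graphs $H_\alpha(m)$, $\alpha\in(0,1/2)$, each with $\ex(m,\calF)$ edges, such that $\dist(H_\alpha(m),H_\beta(m))=\Omega_{\alpha,\beta}(m^r)$ whenever $\alpha\ne\beta$.
\end{lemma}

\begin{proof}
Let $T$ be the $3$-graph with apex vertices $a_1,a_2$ and bottom vertices $\{0,1\}^2$, whose edges are the triples $\{a_i,u,v\}$ with $u_i\ne v_i$. Let $\calF$ consist of all $r$-graphs on at most $r\binom{r+4}2$ vertices that have no homomorphism to $T^+$. This family is closed under homomorphic images, and all blowups of $T^+$ are $\calF$-free.

A $2$-covered $\calF$-free $r$-graph has at most $v(T^+)=r+3$ vertices, since otherwise edges covering the pairs of some $r+4$ vertices would form a member of $\calF$. It therefore maps to $T^+$. By symmetrization, $\ex(m,\calF)$ is attained by a blowup of $T^+$. Each apex of $T$ has a bipartite link, so such a blowup has at most $m_1\cdots m_r$ edges, where $m_1\le\cdots\le m_r$ is the balanced partition of $m$.

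Define the blowup $H_\alpha(m)$ as follows. The apex classes have sizes $\lfloor m_1/2\rfloor$ and $\lceil m_1/2\rceil$. With $j=\lfloor\alpha m_2\rfloor$, the classes of $00,01,10,11$ have sizes
\[
 j,\qquad m_2-j,\qquad m_2-j,\qquad m_3-m_2+j.
\]
The remaining classes have sizes $m_4,\ldots,m_r$. Each coordinate splits the bottom vertices into sets of sizes $m_2$ and $m_3$. Thus $|H_\alpha(m)|=m_1\cdots m_r=\ex(m,\calF)$, and $\pi(\calF)=r!/r^r$.

Let $d_H(S)$ denote the number of edges containing an $(r-1)$-set $S$, and put
\[
 Q(H):=\sum_Sd_H(S)^2=\sum_{e\in H}\sum_{v\in e}d_H(e\setminus\{v\}).
\]
In $H_\alpha(m)$, the term $d_H(e\setminus\{v\})$ equals $m/(2r)+O(1)$ if $v$ is an apex and the two bottom vertices of $e$ differ in just one coordinate. In all other cases it equals $m/r+O(1)$. The bottom vertices differ in just one coordinate for a proportion $2\alpha(1-\alpha)+o(1)$ of the edges. Hence
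\[
 Q(H_\alpha(m))=\bigl(r-\alpha(1-\alpha)+o(1)\bigr)(m/r)^{r+1}.
\]
The coefficient is strictly decreasing on $(0,1/2)$, and one edit changes $Q$ by $O(m)$. This proves the separation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
Part (i) follows from Lemma~\ref{lem:finite} and Theorem~\ref{thm:main}(iii).

For (ii), apply Theorem~\ref{thm:main} to the family of Lemma~\ref{lem:infinite}, which is irreducible by Lemma~\ref{lem:irreducible}. For large $n$, Theorem~\ref{thm:main}(iv) gives an integer $m$ such that $J_n(H)$ is extremal for $F$ whenever $H$ is an extremal $\calF$-free $r$-graph on $m$ vertices. By Lemma~\ref{lem:convex}, $m=(h/s+o(1))n$. Put $G_\alpha(n)=J_n(H_\alpha(m))$. These $r$-graphs have exactly $\ex(n,F)$ edges, and by Lemmas~\ref{lem:isometry} and~\ref{lem:infinite} they are at pairwise distance $\Omega_{\alpha,\beta}(n^r)$. For any $t$, no list of $t$ models can approximate the constructions given by $t+1$ different values of $\alpha$. Hence $\xi(F)=\infty$.
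\end{proof}

\end{document}
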